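\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,geometry}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\def\f{\varphi}
\def\D{\mathcal D^s}
\def\Ds{(-\Delta)^{s}}
\def\proof{\noindent{\textbf{Proof. }}}
\def\QED{\hfill {$\square$}\goodbreak \medskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{A short proof of uniqueness and nondegeneracy\\ for the fractional Hardy--Sobolev equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorems of Musina and Nazarov on regularity, decay, uniqueness and nondegeneracy of positive solutions to the fractional Hardy--Sobolev equation. Uniqueness and radial nondegeneracy both follow from the equality case of one inequality for functions of a real variable. No extension problem, spectral theory or minimality is used.
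\end{abstract}

\noindent
{\small {\bf 2020 Mathematics Subject Classification:} 35R11; 35A02; 45G10.}

\section{Introduction}

We consider the problem
\begin{equation*}\tag{$\mathcal P_0$}\label{eq:P}
\Ds u=|x|^{-bq}u^{q-1},\qquad u\in\D(\R^n),\qquad u>0,
\end{equation*}
where $n\ge2$, $s\in(0,1)$ and
\begin{equation}\label{eq:bq}
2<q<2^*_s:=\frac{2n}{n-2s},\qquad \frac nq-b=\frac n2-s.
\end{equation}
It is the Euler--Lagrange equation of the Hardy--Sobolev inequality
\begin{equation}\label{eq:HS}
S_q\,\||x|^{-b}u\|_q^2\le\|(-\Delta)^{s/2}u\|_2^2,\qquad u\in\D(\R^n).
\end{equation}
This inequality has a nonnegative extremal \cite{MN0}. Fix one, normalized to solve the equation in (\ref{eq:P}), and call it $z_1$. The dilations
$$
z_t(x)=t^{\frac{2s-n}2}z_1(x/t),\qquad t>0,
$$
are solutions too. The first main result of Musina and Nazarov \cite{MN} reads as follows.

\begin{Theorem}[Regularity, decay and uniqueness]\label{T:1}
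~
\begin{itemize}
\item[$i)$] The function $z_1$ is bounded, smooth outside the origin, and belongs to ${\cal C}^\alpha(\R^n)$ whenever $0\le\alpha<2s-bq$. For some $C_1,C_2>0$,
$$
\frac{C_1}{1+|x|^{n-2s}}\le z_1(x)\le\frac{C_2}{1+|x|^{n-2s}}\qquad\text{on }\R^n.
$$
\item[$ii)$] The functions $z_t$, $t>0$, are the only solutions to {\em(\ref{eq:P})}.
\item[$iii)$] The map $t\mapsto z_t\in\D(\R^n)$ is of class ${\cal C}^2$, and its derivative $\dot z_t$ is never zero.
\end{itemize}
\end{Theorem}

Their second result concerns the linearized equation
\begin{equation*}\tag{$\mathcal L_t$}\label{eq:L}
\Ds\f=(q-1)|x|^{-bq}z_t^{q-2}\f,\qquad \f\in\D(\R^n).
\end{equation*}

\begin{Theorem}[Nondegeneracy]\label{T:2}
The solutions to {\em(\ref{eq:L})} are exactly the multiples of $\dot z_t$.
\end{Theorem}

The proofs in \cite{MN} rest on the Caffarelli--Silvestre extension \cite{CS} and on a version, for singular potentials, of the monotonicity formula of Frank, Lenzmann and Silvestre \cite{FLS}. They also need regularity estimates from \cite{FLS} and a theory of weighted eigenvalue problems. Uniqueness and radial nondegeneracy of radial ground states for wider families of equations are studied in \cite{ABQ,ADG}, in logarithmic variables. De Nitti, Glaudo and K\"onig \cite{DGK} proved nondegeneracy without the extension, using maximum principles for distributions and a new Hardy-type inequality; for uniqueness they refer to \cite{ADG}.

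We prove both theorems by a direct argument. Let $p=q-1$. In the variable $\log|x|$ the problem becomes an equation $v=K*v^p$ on the line. For a solution $v$, consider the averaging operator $Pg=K*(v^pg)/v$. We show in Lemma \ref{L:key} that
\begin{equation}\label{eq:key}
\int_\R v^q\,|(Pg)'|\le\frac1p\int_\R v^q\,|g'|,\qquad\text{with equality only for monotone $g$.}
\end{equation}
If $w$ is a second solution, the choice $g=(w/v)^p$ turns (\ref{eq:key}) into
$$
\int_\R v^{p-1}|vw'-wv'|\le\int_\R w^{p-1}|vw'-wv'|.
$$
Since $v$ and $w$ can be exchanged, equality holds. So the quotient of any two solutions is monotone, and uniqueness follows by translating one of them. If $\psi$ solves the linearized equation on the line, then $g=\psi/v$ gives equality in (\ref{eq:key}) at once, and radial nondegeneracy follows.

Several ingredients are known. Logarithmic variables for Riesz potentials go back at least to Lieb \cite{Li}. Lemma \ref{L:sym} is the moving plane argument of Chen, Li and Ou \cite{CLO}. Nonradial solutions to (\ref{eq:L}) are excluded by comparison with a partial derivative of $z_t$, as in \cite{FLS,MN,DGK}; we carry this out by the Schur test. In probabilistic language $P$ is a Doob transform, and we prove that it is stochastically monotone in the sense of \cite{Da,KK}. Operators that preserve monotonicity appear in recent work on uniqueness and nondegeneracy for other equations \cite{CW,XZZ}, and Lu \cite{Lu} uses total positivity for Riesz kernels of order at least $2$ (compare Remark \ref{R:TP}). The exchange of two solutions is in the spirit of Brezis and Oswald \cite{BO}. Our contribution is inequality (\ref{eq:key}) and the way it is used.

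We do not rely on any result of \cite{MN}. Beyond textbook analysis, we use only (\ref{eq:HS}), the Hardy inequality and the classical Proposition \ref{P:Riesz}. The extremality of $z_1$ plays no role. The applications of Theorems \ref{T:1} and \ref{T:2} given in \cite{MN} are not discussed here.

{\small
\paragraph{Notation.}
The space $\D=\D(\R^n)=\{u\in L^{2^*_s}(\R^n)\,:\,(-\Delta)^{s/2}u\in L^2(\R^n)\}$ has the norm $\|u\|_{\D}=\|(-\Delta)^{s/2}u\|_2$, and equations in $\D$ are meant weakly. The Hardy inequality \cite{He} reads $\||x|^{-s}u\|_2\le C\|u\|_{\D}$. We put
$$
p=q-1>1,\qquad a=bq,\qquad \nu=\frac{n-2s}2,\qquad d\mu=|x|^{-a}dx.
$$
By (\ref{eq:bq}) we have $0<a<2s$ and $a+\nu q=n$. The norm in $L^r(\mu)$ is $\|\cdot\|_{r,\mu}$, and $q'=q/p$. The Riesz potential is $IF=k*F$, where $k(x)=c_{n,s}|x|^{-2\nu}$ is the fundamental solution of $\Ds$. For $1<\alpha<2$, $u\in{\cal C}^\alpha$ means $u\in{\cal C}^1$ and $\nabla u\in{\cal C}^{\alpha-1}$, and similarly for larger $\alpha$.
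}

\section{Preliminaries on Riesz potentials}

\begin{Proposition}\label{P:Riesz}
$i)$ Assume that $\int_{\R^n}|F\phi|\,dx\le A\|\phi\|_{\D}$ for all $\phi\in\D$. Then $I|F|<\infty$ a.e., $IF$ is the unique solution $U\in\D$ to $\Ds U=F$, and $\|IF\|_{\D}\le A$.

$ii)$ If $F\in L^1(\R^n)\cap L^r(\R^n)$ and $\gamma=2s-\frac nr>0$, $\gamma\ne1$, then $IF\in{\cal C}^\gamma(\R^n)$.

$iii)$ If $F\in L^1(\R^n)\cap{\cal C}^\gamma_{\rm loc}(\Omega)$, where $\Omega$ is open, $\gamma>0$ and $\gamma,\gamma+2s\notin\mathbb N$, then $IF\in{\cal C}^{\gamma+2s}_{\rm loc}(\Omega)$.
\end{Proposition}

Part $i)$ follows by Fourier transform if $F$ is bounded with compact support, and in general by monotone convergence applied to $F_\pm$. For $ii)$, note that by scaling the second difference of $k$ with step $h$ has $L^{r'}$-norm $C|h|^\gamma$, and use the description of H\"older spaces by second differences \cite[Ch.~V, \S4]{St}. Part $iii)$ is the interior Schauder estimate, see \cite[Ch.~V, \S4]{St} and \cite[Section 2]{Sil}.

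Together with (\ref{eq:HS}) and the Hardy inequality, part $i)$ gives
\begin{equation}\label{eq:dual}
\|I(|x|^{-a}g)\|_{\D}\le C\|g\|_{q',\mu},\qquad \|IF\|_{\D}\le C\||x|^sF\|_2.
\end{equation}
Hence the solutions to (\ref{eq:P}) are exactly the nonnegative, nonzero $u\in L^q(\mu)$ such that
\begin{equation}\label{eq:int}
u=If,\qquad f:=|x|^{-a}u^p.
\end{equation}
We always choose the representative, with values in $(0,\infty]$, for which (\ref{eq:int}) holds at every point.

Next, fix a unit vector $e$ and $\lambda\ge0$. Let $\Sigma_\lambda=\{x\cdot e>\lambda\}$, and let $x^\lambda$ be the reflection of $x$ in $\partial\Sigma_\lambda$. The kernel $G_\lambda(x,y)=k(x-y)-k(x^\lambda-y)$ is symmetric, and $0<G_\lambda(x,y)\le k(x-y)$ for $x,y\in\Sigma_\lambda$. Splitting $\R^n$ into two half-spaces, we get
\begin{equation}\label{eq:refl}
IF(x^\lambda)=IF(x)+\int_{\Sigma_\lambda}G_\lambda(x,y)\big(F(y^\lambda)-F(y)\big)\,dy,\qquad x\in\Sigma_\lambda.
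\end{equation}
This holds if $I|F|$ is finite at $x$ and $x^\lambda$. If $0\le F(y)\le F(y^\lambda)$ a.e. in $\Sigma_\lambda$, it holds for all $x\in\Sigma_\lambda$, the value $+\infty$ being allowed.

On radial functions $I$ is a convolution on the line. Indeed, polar coordinates give
\begin{equation}\label{eq:EF}
Jg:=I\big(|x|^{\nu-n}g(\log|x|)\big)=|x|^{-\nu}(K*g)(\log|x|),
\end{equation}
where
$$
K(\tau)=c_{n,s}\int_{\S^{n-1}}(2\cosh\tau-2\omega_1)^{-\nu}\,d\omega.
$$
By the second inequality in (\ref{eq:dual}), the operator $J:L^2(\R)\to\D$ is bounded. The kernel $K$ is positive, even and smooth outside $0$, and $K'$ is bounded outside any neighbourhood of $0$.

\begin{Lemma}\label{L:K}
We have
\begin{equation}\label{eq:K}
K'(\tau)<-\nu K(\tau)\quad\text{for }\tau>0,\qquad K'(\tau)>\nu K(\tau)\quad\text{for }\tau<0.
\end{equation}
Moreover, $e^{\nu|\tau|}K\in L^1(\R)+L^\infty(\R)$ and $|\widehat K(\xi)|\le C(1+|\xi|)^{-s}$.
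\end{Lemma}

\proof
For $\tau>0$ we have $e^{\nu\tau}K(\tau)=m(e^{-\tau})$, where $m(\rho)=\int_{\S^{n-1}}k(\rho\omega-e_1)\,d\omega$. Since $\Delta k=4\nu(1-s)|x|^{-2}k>0$ outside the origin, the divergence theorem gives
$$
\rho^{n-1}m'(\rho)=\int_{|y|<\rho}\Delta k(y-e_1)\,dy>0,\qquad 0<\rho<1.
$$
This proves (\ref{eq:K}) and shows that $e^{\nu|\tau|}K$ is bounded for $|\tau|\ge1$.

Further, $2\cosh\tau-2\omega_1\ge\tau^2+|\omega-e_1|^2$ and $2\nu=(1-s)+(n-1-s)$. Therefore
$$
K(\tau)\le c_{n,s}|\tau|^{s-1}\int_{\S^{n-1}}|\omega-e_1|^{-(n-1-s)}\,d\omega=C|\tau|^{s-1}.
$$
Thus $K\in L^1(\R)$, and the second claim follows. Finally, $K$ decreases on $(0,\infty)$, so for $\xi>0$ an integration by parts on $(1/\xi,\infty)$ gives
$$
\Big|\int_0^\infty K(\tau)\cos(\xi\tau)\,d\tau\Big|\le\int_0^{1/\xi}K\,d\tau+\frac2\xi K(1/\xi)\le C\xi^{-s}.
$$
Since $\widehat K$ is even and bounded, the proof is complete.
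\QED

\section{Positive solutions and the main inequality}

\begin{Lemma}\label{L:sym}
Every solution $u$ to {\em(\ref{eq:P})} is radial and nonincreasing in $|x|$.
\end{Lemma}

\proof
Fix $e$. For $\lambda>0$ put $d_\lambda(x)=(u(x)-u(x^\lambda))_+\mathbf 1_{\Sigma_\lambda}(x)$ and $A_\lambda=\{d_\lambda>0\}$. Since $|y^\lambda|<|y|$ in $\Sigma_\lambda$,
\begin{equation}\label{eq:mp}
f(y)-f(y^\lambda)<|y|^{-a}\big(u(y)^p-u(y^\lambda)^p\big)\le p|y|^{-a}u(y)^{p-1}d_\lambda(y)\qquad\text{a.e. in }\Sigma_\lambda.
\end{equation}
Thus $d_\lambda\le pI(|x|^{-a}u^{p-1}d_\lambda)$ by (\ref{eq:refl}). Then (\ref{eq:HS}), (\ref{eq:dual}) and the H\"older inequality give
$$
\|d_\lambda\|_{q,\mu}\le C\|u\mathbf 1_{A_\lambda}\|_{q,\mu}^{p-1}\|d_\lambda\|_{q,\mu}.
$$
As $0\le d_\lambda\le u$, there is $\delta>0$ such that $d_\lambda=0$ a.e. whenever $\int_{A_\lambda}u^q\,d\mu<\delta$. In particular, the set $\Lambda=\{\lambda>0: d_\lambda=0\text{ a.e.}\}$ contains all large $\lambda$.

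Let $\lambda_j\to\lambda>0$. By continuity of translations in $L^{2^*_s}$, we have $u(x^{\lambda_j})\to u(x^\lambda)$ a.e. along a subsequence. Hence $\Lambda$ is closed in $(0,\infty)$. If $\lambda\in\Lambda$, then (\ref{eq:mp}) and (\ref{eq:refl}) give $u(x)<u(x^\lambda)$ a.e. in $\Sigma_\lambda$. So $\mathbf 1_{A_{\lambda_j}}\to0$ a.e. along the subsequence, and eventually $\lambda_j\in\Lambda$ by dominated convergence. Hence $\Lambda$ is also open, and $\Lambda=(0,\infty)$.

By (\ref{eq:mp}) and (\ref{eq:refl}) again, $u(x)\le u(x^\lambda)$ for all $e$, all $\lambda>0$ and all $x\in\Sigma_\lambda$. Reflecting in the bisector of $x$ and $y$, we see that $u(x)\le u(y)$ whenever $|x|>|y|$. It follows that $u$ is constant on all but countably many spheres $\{|x|=r\}$. So $f$ is a.e. radial, and $u=If$ is radial.
\QED

We call a positive function $v\in L^q(\R)$ a {\em profile} if
$$
v=K*v^p\qquad\text{everywhere on }\R.
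$$
By Lemma \ref{L:sym}, (\ref{eq:int}), (\ref{eq:EF}) and the relation $a+\nu q=n$, the formula
$$
u(x)=|x|^{-\nu}v(\log|x|)
$$
is a bijection between profiles and solutions to (\ref{eq:P}). Translates and reflections of profiles are profiles. If $v$ is the profile of $z_1$, then $v(\cdot-\log t)$ is the profile of $z_t$.

\begin{Lemma}\label{L:prof}
Let $v$ be a profile.
\begin{itemize}
\item[$i)$] $v\in{\cal C}^1(\R)$, $|v'|\le\nu v$, and $\psi=v'$ solves
\begin{equation}\label{eq:lin}
\psi=pK*(v^{p-1}\psi).
\end{equation}
\item[$ii)$] $e^{\nu|\tau|}v(\tau)$ has finite positive limits as $\tau\to\pm\infty$.
\item[$iii)$] Every solution $\psi\in L^2(\R)$ to {\em(\ref{eq:lin})} belongs to $H^1(\R)$. In particular, $v\in H^2(\R)$.
\end{itemize}
\end{Lemma}

\proof
$i)$ Lemma \ref{L:sym}, applied to the solutions with profiles $v(\tau)$ and $v(-\tau)$, shows that $e^{-\nu\tau}v$ is nonincreasing and $e^{\nu\tau}v$ is nondecreasing. So $\log v$ is finite and $\nu$-Lipschitz. As $v\in L^q(\R)$, it follows that $v$ is bounded and tends to $0$ at $\pm\infty$. Thus $v^p$ is Lipschitz, and $v'=K*(v^p)'$ is continuous.

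$ii)$ On each half-line $e^{\nu|\tau|}v$ is nondecreasing in $|\tau|$, so we only need an upper bound. Fix $\beta\in(\nu/p,\nu)$. Then $A=\int_\R e^{\beta|\tau|}K\,d\tau$ is finite by Lemma \ref{L:K}. Choose $R$ such that $Av^{p-1}\le\frac12$ outside $[-R,R]$. The bounded weights $\chi_N(\tau)=\min\{e^{\beta|\tau|},N\}$ satisfy $\chi_N(\tau)\le e^{\beta|\tau-\sigma|}\chi_N(\sigma)$, whence
$$
\|\chi_Nv\|_\infty\le A\|\chi_Nv^p\|_\infty\le\tfrac12\|\chi_Nv\|_\infty+Ae^{\beta R}\|v\|_\infty^p.
$$
Letting $N\to\infty$ we get $v\le Ce^{-\beta|\tau|}$, so $e^{\nu|\tau|}v^p\in L^1\cap L^\infty$. By Lemma \ref{L:K}, the function $e^{\nu|\tau|}v\le(e^{\nu|\cdot|}K)*(e^{\nu|\cdot|}v^p)$ is bounded.

$iii)$ By $i)$, $v^{p-1}$ is bounded and Lipschitz, so multiplication by it preserves $H^\gamma(\R)$ for $0\le\gamma\le1$. By Lemma \ref{L:K}, convolution with $K$ maps $H^\gamma(\R)$ into $H^{\gamma+s}(\R)$. Finitely many applications of (\ref{eq:lin}) give $\psi\in H^1(\R)$. This applies to $v'$, which is in $L^2(\R)$ by $i)$ and $ii)$.
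\QED

The next lemma is the core of the paper. It comes from comparing (\ref{eq:K}) with the bound $|v'|\le\nu v$.

\begin{Lemma}\label{L:key}
Let $v$ be a profile and put $Pg=K*(v^pg)/v$. If $vg\in H^1(\R)$, then $Pg$ is locally absolutely continuous and
$$
\int_\R v^q\,|(Pg)'|\,d\tau\le\frac1p\int_\R v^q\,|g'|\,d\tau<\infty.
$$
If equality holds, then $g$ is monotone.
\end{Lemma}

\proof
We first consider step functions. Since $P1=1$, we have
$$
\Pi(\tau,\sigma):=P\mathbf 1_{(\sigma,\infty)}(\tau)=\int_\sigma^\infty\frac{K(\tau-\eta)}{v(\tau)}\,v(\eta)^p\,d\eta
=1-\int_{-\infty}^\sigma\frac{K(\tau-\eta)}{v(\tau)}\,v(\eta)^p\,d\eta.
$$
This function takes values in $(0,1)$ and is continuous in $\tau$. By (\ref{eq:K}) and $|v'|\le\nu v$, the $\tau$-derivative of $K(\tau-\eta)/v(\tau)$ is positive for $\tau<\eta$ and negative for $\tau>\eta$. We differentiate the first expression if $\tau<\sigma$ and the second if $\tau>\sigma$. In both cases the singularity of $K$ is avoided, so $\Pi(\cdot,\sigma)$ is ${\cal C}^1$ outside $\sigma$ and
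\begin{equation}\label{eq:Mpos}
M(\tau,\sigma):=\partial_\tau\Pi(\tau,\sigma)>0\qquad\text{for }\tau\ne\sigma.
\end{equation}
In particular, $\Pi(\cdot,\sigma)$ is absolutely continuous. We integrate by parts, and then use the evenness of $K$ and equation (\ref{eq:lin}) for $v'$:
\begin{equation}\label{eq:Mmass}
\begin{aligned}
\int_\R v(\tau)^qM(\tau,\sigma)\,d\tau&=-q\int_\R v^{p-1}v'\;K*\big(v^p\mathbf 1_{(\sigma,\infty)}\big)\\
&=-q\int_\sigma^\infty v^p\;K*(v^{p-1}v')=-\frac qp\int_\sigma^\infty v^pv'=\frac1p\,v(\sigma)^q.
\end{aligned}
\end{equation}

Now let $vg\in H^1(\R)$. Then $vg'=(vg)'-v'g\in L^2(\R)$. By Lemma \ref{L:prof}\,$ii)$ and the Cauchy--Schwarz inequality, $\int_\R v^q|g'|$ is finite and $v(\eta)^p\int_0^\eta|g'|$ is bounded. The latter fact allows us to apply $P$ under the integral sign in
$$
g(\eta)=g(0)+\int_\R\big(\mathbf 1_{(\sigma,\infty)}(\eta)-\mathbf 1_{(\sigma,\infty)}(0)\big)\,g'(\sigma)\,d\sigma.
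$$
For $\tau_1<\tau_2$ we obtain
$$
Pg(\tau_2)-Pg(\tau_1)=\int_\R\big(\Pi(\tau_2,\sigma)-\Pi(\tau_1,\sigma)\big)g'(\sigma)\,d\sigma
=\int_{\tau_1}^{\tau_2}\!\!\int_\R M(\tau,\sigma)g'(\sigma)\,d\sigma\,d\tau,
$$
where the double integral converges absolutely by (\ref{eq:Mpos}) and (\ref{eq:Mmass}). Therefore
$$
|(Pg)'(\tau)|\le\int_\R M(\tau,\sigma)\,|g'(\sigma)|\,d\sigma\qquad\text{for a.e. }\tau.
$$
By (\ref{eq:Mpos}), this inequality is strict for a.e. $\tau$ unless $g$ is monotone. Multiply it by $v(\tau)^q$, integrate, and use (\ref{eq:Mmass}).
\QED

\begin{Remark}\label{R:TP}
The kernel $K(\tau-\eta)$ is not totally positive of order two, that is, $K$ is not log-concave. Indeed, $-K'/K>\nu$ on $(0,\infty)$, while $e^{\nu\tau}K(\tau)$ has a positive limit at $+\infty$. The positivity in (\ref{eq:Mpos}) depends on the slope of the solution $v$, and not on $K$ alone.
\end{Remark}

\section{Proof of Theorem \ref{T:1}}

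Let $v$ be the profile of $z_1$. Lemma \ref{L:prof}\,$ii)$ gives the two-sided estimate in $i)$ for $x\ne0$. Hence $f=|x|^{-a}z_1^p$ is $O(|x|^{-a})$ at the origin and $O(|x|^{-n-\nu(p-1)})$ at infinity, so $f\in L^r(\R^n)$ for $1\le r<n/a$. By Proposition \ref{P:Riesz}\,$ii)$, $z_1\in{\cal C}^\alpha(\R^n)$ for all $\alpha<2s-a$, and the estimate extends to $x=0$ by continuity. Outside the origin $f$ is as regular as $z_1$, because $z_1>0$. Repeated use of Proposition \ref{P:Riesz}\,$iii)$ gives $z_1\in{\cal C}^\infty(\R^n\setminus\{0\})$. This proves $i)$.

\medskip

To prove $ii)$, let $w$ be any profile and put $h=w/v$. By Lemma \ref{L:prof}, $h$ and $h'$ are bounded. So $vh^p\in H^1(\R)$, and the equation for $w$ reads $P(h^p)=h$. Lemma \ref{L:key} with $g=h^p$ gives
$$
\int_\R v^q|h'|\le\int_\R v^qh^{p-1}|h'|,
$$
that is,
\begin{equation}\label{eq:W}
\int_\R v^{p-1}|vw'-wv'|\le\int_\R w^{p-1}|vw'-wv'|.
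\end{equation}
Exchanging $v$ and $w$ gives the opposite inequality. Thus equality holds in (\ref{eq:W}), and $h$ is monotone by Lemma \ref{L:key}.

By Lemma \ref{L:prof}\,$ii)$, the limits $h(\pm\infty)$ are finite and positive, and replacing $w$ by $w(\cdot+c)$ multiplies them by $e^{\mp\nu c}$. Choose $c$ so that they become equal. Then the monotone function $h=w(\cdot+c)/v$ is a positive constant, and $h=P(h^p)=h^p$ gives $h=1$. So $w$ is the profile of $z_t$ with $t=e^c$.

\medskip

Finally, Lemma \ref{L:prof} shows that $v^p\in H^2(\R)$, since
$$
(v^p)''=pv^{p-1}\big(v''+(p-1)v'^2/v\big).
$$
Hence $t\mapsto v^p(\cdot-\log t)$ is a ${\cal C}^2$ curve in $L^2(\R)$. The bounded operator $J$ maps it to the curve $t\mapsto z_t$, which is therefore ${\cal C}^2$ in $\D$. Its derivative is
\begin{equation}\label{eq:dot}
\dot z_t(x)=-t^{-1}|x|^{-\nu}v'(\log|x|-\log t)\not\equiv0,
\end{equation}
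and $iii)$ is proved.
\QED

\section{The linearized problem and proof of Theorem \ref{T:2}}

By scaling we may take $t=1$. Write $z=z_1$, $f=|x|^{-a}z^p$ and $V=p|x|^{-a}z^{p-1}$, and let $v$ be the profile of $z$. If $\f\in\D$, then $z^{p-1}\f\in L^{q'}(\mu)$ and $\int_{\R^n}V\f^2\,dx<\infty$ by (\ref{eq:HS}). By Proposition \ref{P:Riesz}\,$i)$, problem (\ref{eq:L}) is equivalent to
$$
\f=I(V\f),\qquad\f\in\D.
$$

\begin{Lemma}\label{L:rad}
Every solution $\f$ to {\em(\ref{eq:L})} is radial.
\end{Lemma}

\proof
Fix a unit vector $e$. For functions on $\Sigma_0$ define
$$
T\phi(x)=\int_{\Sigma_0}G_0(x,y)V(y)\phi(y)\,dy.
$$
Since $V$ is radial, (\ref{eq:refl}) shows that $\phi(x)=\f(x)-\f(x^0)$ satisfies $\phi=T\phi$ a.e. in $\Sigma_0$.

We compare $\phi$ with $Z=-e\cdot\nabla z$. In $\Sigma_0$ we have $Z\ge0$ and
$$
-e\cdot\nabla f=VZ+a\,(e\cdot x)|x|^{-a-2}z^p>VZ.
$$
Write (\ref{eq:refl}) for $F=f$ and $\lambda>0$. The integrand is nonnegative, and by radial symmetry $z(x^\lambda)=z(x-2\lambda e)$ and $f(y^\lambda)=f(y-2\lambda e)$. Divide by $2\lambda$ and let $\lambda\to0$. Fatou's lemma gives
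$$
Z(x)\ge\int_{\Sigma_0}G_0(x,y)\big(-e\cdot\nabla f(y)\big)\,dy>TZ(x)\ge0,\qquad x\in\Sigma_0.
$$
Now use $2|\phi(x)\phi(y)|\le\phi(x)^2\frac{Z(y)}{Z(x)}+\phi(y)^2\frac{Z(x)}{Z(y)}$ and the symmetry of $G_0$:
$$
\int_{\Sigma_0}V\phi^2\,dx\le\int_{\Sigma_0}\int_{\Sigma_0}G_0(x,y)V(x)V(y)|\phi(x)\phi(y)|\,dx\,dy\le\int_{\Sigma_0}V\phi^2\,\frac{TZ}{Z}\,dx.
$$
The first integral is finite and $TZ/Z<1$, so $\phi=0$. Thus $\f$ is invariant under all reflections fixing the origin, and these generate the orthogonal group.
\QED

\noindent
{\bf Proof of Theorem \ref{T:2}.}
By Lemma \ref{L:rad}, a solution to (\ref{eq:L}) has the form $\f=|x|^{-\nu}\psi(\log|x|)$, and $\psi\in L^2(\R)$ by the Hardy inequality. By (\ref{eq:EF}), for such $\f$ the equation $\f=I(V\f)$ is equivalent to (\ref{eq:lin}). Let $X$ be the space of solutions to (\ref{eq:lin}) in $L^2(\R)$. It contains $v'\not\equiv0$, which corresponds to $-\dot z_1$ by (\ref{eq:dot}). It remains to show that $\dim X\le1$.

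Let $\psi\in X$ and $g=\psi/v$. Then $g=pPg$, and $vg\in H^1(\R)$ by Lemma \ref{L:prof}\,$iii)$. So equality holds in Lemma \ref{L:key}, and $g$ is monotone. If moreover $\int_\R v^qg'=0$, then $g$ is constant, and $g=pPg=pg$ forces $g=0$. Therefore the linear functional
$$
\psi\mapsto\int_\R v^q\,(\psi/v)'\,d\tau
$$
is injective on $X$, and $\dim X\le1$.
\QED

\end{document}
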